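\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\frm{\mathfrak{m}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\POm}{\mathrm{P}\Omega}
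\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Essential dimension and inseparable compressions]{Essential dimension\\and inseparable compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential dimension of a finite group $G$ is the least dimension of a faithful $G$-variety dominated by a linear representation. In characteristic $0$ such a variety is rationally connected, and many lower bounds rest on this fact. We show that in characteristic $2$ there are finite simple groups for which no variety realizing the minimum is even separably uniruled. Thus essential dimension cannot be computed with separable maps.

The groups are $\Omega^{+}_{2m}(q)$ for odd $m \geq 5$ and $\Omega^{-}_{2m}(q)$ for even $m \geq 4$, where $q$ is a large power of $2$. Using the Frobenius map, we show that their essential dimension is at most $2m-3$. This is smaller than the dimension of every flag variety of the ambient algebraic group. We then show that a large simple group acting on an incompressible, separably uniruled variety must act on a flag variety of no larger dimension. For the action of these orthogonal groups on the spinor variety, the same conclusions hold in every positive characteristic.
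\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $k$ be an algebraically closed field of characteristic $p > 0$. This paper is about the role of inseparable maps in computing the essential dimension $\ed_k(G)$. Background on essential dimension can be found in \cite{bur, dolgachev, reichstein-icm}.

We first fix some terminology. Varieties are irreducible. A \emph{compression} of a faithful $G$-variety $Y$ is a dominant $G$-equivariant rational map $Y \dashrightarrow X$, where $G$ acts faithfully on $X$. The least possible value of $\dim X$ is denoted by $\ed_k(Y; G)$, and a compression attaining it is called \emph{minimal}. We call $Y$ \emph{incompressible} if $\ed_k(Y;G) = \dim Y$. The target of a minimal compression is incompressible. If $V$ is any faithful linear representation, then $\ed_k(G) = \ed_k(V;G)$. Finally, $X$ is \emph{separably uniruled} if $k(X)$ has a finite separable extension of the form $F(t)$, with $F \supseteq k$ and $t$ transcendental over $F$. A variety of positive dimension that is separably dominated by a rational variety is separably uniruled.

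In characteristic $0$ the target of a compression of $V$ is rationally connected. In particular, its canonical class is not pseudo-effective, and one can run the minimal model program on it. This is how Serre \cite{serre}, Duncan \cite{duncan-a7, duncan-ed2} and Beauville \cite{beauville} obtained lower bounds that cannot be seen one prime at a time. It also underlies Reichstein's theorem \cite{reichstein-cremona}, based on \cite{birkar, ps}, that only finitely many non-abelian finite simple groups have a given essential dimension over $\CC$.

Much less is known in characteristic $p$. Brosnan, Reichstein and Vistoli \cite{brv} proved that $\ed_k(G) \leq \ed_{\CC}(G)$ when $G$ has no non-trivial normal $p$-subgroup. They conjectured that equality holds when $p \nmid |G|$, and they derived strong consequences over $\CC$ from Ledet's conjecture \cite{ledet} that $\ed_k(\ZZ/p^n\ZZ) = n$. Both conjectures ask for lower bounds in characteristic $p$. The geometric method does not apply directly, since unirational varieties can then be of general type \cite{shioda}. However, the method needs only \emph{one} minimal compression with a well-behaved target. So it is natural to ask whether a minimal compression can always be chosen separable, or at least with a separably uniruled target. When $\ed_k(G) = 1$ the target is rational by L\"uroth's theorem. Our main result is that in general the answer is no.

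Let $m \geq 4$, and let $q$ be a power of $p$. Throughout, we set
\[
\epsilon = + \ \text{ if $m$ is odd}, \qquad \epsilon = - \ \text{ if $m$ is even},
\]
and we write $\POm^{\epsilon}_{2m}(q)$ for the finite simple orthogonal group of this type. If $p = 2$, it coincides with $\Omega^{\epsilon}_{2m}(q)$.

\begin{theorem}\label{thm.main}
Let $p = 2$ and $G = \Omega^{\epsilon}_{2m}(q)$.

\smallskip
{\rm (a)} $\ed_k(G) \leq 2m-3$.

\smallskip
{\rm (b)} Suppose that $q$ is sufficiently large in terms of $m$. If $V \dashrightarrow X$ is a minimal compression of a faithful linear representation of $G$, then $X$ is not separably uniruled. In particular, the target of every separable compression of $V$ has dimension strictly greater than $\ed_k(G)$.
\end{theorem}

As far as we know, these are the first groups shown to have property (b). The proof shows that the canonical class of $X$ is pseudo-effective; see Remark~\ref{rem.psef}. Earlier examples of savings in positive characteristic, such as \cite[Example 3.5]{brv} and \cite{edens-reichstein}, come from projective spaces and quadrics attached to modular representations. For our groups that approach gives the bound $2m-2$; see Example~\ref{ex.quadric}.

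The phenomenon occurs in every positive characteristic if $V$ is replaced by another rational variety. Let $S$ be the spinor variety, which parametrizes one of the two families of maximal totally singular subspaces of the natural $2m$-dimensional module.

\begin{theorem}\label{thm.spinor}
Let $p$ be any prime and $G = \POm^{\epsilon}_{2m}(q)$. Then $\ed_k(S;G) \leq 2m-3$. If $q$ is sufficiently large in terms of $m$, then no minimal compression of $S$ has a separably uniruled target.
\end{theorem}

The upper bounds are elementary. We intersect a maximal totally singular subspace with its Frobenius image, and parity forces the intersection to be non-zero. The resulting points lie on the closure of a Deligne--Lusztig variety \cite{dl} in a quadric. The negative assertions follow from the next result.

\begin{theorem}\label{thm.flag}
For every $d \geq 1$ there is a number $N(d)$, independent of $p$, with the following property. Let $G$ be a non-abelian finite simple group with $|G| > N(d)$. Suppose that there is a faithful $G$-variety of dimension $d$ over $k$ which is incompressible and separably uniruled. Then $G$ embeds in an adjoint simple algebraic group $H$, over an algebraically closed extension of $k$, which has a proper parabolic subgroup of codimension at most $d$.
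\end{theorem}

The proof of Theorem~\ref{thm.flag} uses neither resolution of singularities nor the minimal model program. It combines termination of adjunction with two known techniques. One is the use of the Cartier operator to produce adjoint sections, as in Musta\c{t}\u{a}--Schwede \cite{ms}. The other is the differentiation argument of Ein--K\"uchle--Lazarsfeld \cite{ekl} and Hwang--Keum \cite{hk}, which has its roots in the zero estimates of transcendence theory. The conclusion is in the spirit of Larsen--Pink \cite{lp}.

We do not settle either of the two conjectures above. What Theorem~\ref{thm.main} shows is that they cannot be reduced to the separable case by an argument valid for all finite groups.

Section~\ref{sect.upper} contains the upper bounds. In Section~\ref{sect.deduction} we complete the proofs of Theorems~\ref{thm.main} and~\ref{thm.spinor}, assuming Theorem~\ref{thm.flag}. Section~\ref{sect.examples} contains examples, and Theorem~\ref{thm.flag} is proved in Section~\ref{sect.proof}.

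\section{Proof of the upper bounds}\label{sect.upper}

Let $(V_0, Q)$ be a non-degenerate quadratic space of dimension $2m$ and type $\epsilon$ over $\FF_q$, with polar form $B$. Set $V = V_0 \otimes_{\FF_q} k$. The group $\Omega^{\epsilon}_{2m}(q)$ is the commutator subgroup of $\mathrm{O}(V_0)$. It acts irreducibly on $V$, and its image $G = \POm^{\epsilon}_{2m}(q)$ in $\PGL(V)$ is simple; see \cite[Chapter 2]{kl}. Hence $G$ has no fixed point in $\PP(V)$, and
\begin{equation}\label{e.faithful}
\text{$G$ acts faithfully on every $G$-stable subvariety of $\PP(V)$.}
\end{equation}

For a field $E \supseteq k$, let $\Phi$ be the map on $V_E = V_0 \otimes_{\FF_q} E$ which raises the coordinates in a basis of $V_0$ to the $q$-th power. It commutes with $\mathrm{O}(V_0)$. For a subspace $\Lambda \subseteq V_E$, we write $\Phi\Lambda$ for the span of its image. If $\Lambda$ is totally singular, then so is $\Phi\Lambda$.

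We use the following classical facts, valid in all characteristics \cite{chevalley}. The $m$-dimensional totally singular subspaces form two disjoint varieties $S$ and $S'$. Each is rational, and is homogeneous under the identity component $\SO(V)$ of the orthogonal group. Two such subspaces $\Lambda$, $\Lambda'$ belong to the same family if and only if
\begin{equation}\label{e.parity}
\dim (\Lambda \cap \Lambda') \equiv m \pmod 2 .
\end{equation}
The simple group $G$ preserves $S$ and $S'$.

\begin{lemma}\label{lem.odd}
For every $m$-dimensional totally singular subspace $\Lambda \subseteq V_E$, the dimension of $\Lambda \cap \Phi\Lambda$ is odd. It equals $1$ on a dense open subset of $S$.
\end{lemma}

\begin{proof}
The morphism $\Phi$ either preserves both families or interchanges them. By \eqref{e.parity}, the parity of $\dim(\Lambda \cap \Phi\Lambda)$ is therefore independent of $\Lambda$, and we may compute it on one example.

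If $m$ is odd, then $V_0$ is hyperbolic. We can take $\Lambda$ defined over $\FF_q$, and the intersection has dimension $m$. If $m$ is even, then $V_0$ is the orthogonal sum of $m-1$ hyperbolic planes and one anisotropic plane. Over $k$ the latter has two singular lines, which are interchanged by $\Phi$. Adding one of them to an $\FF_q$-rational maximal totally singular subspace of the hyperbolic part, we obtain $\Lambda$ with $\dim(\Lambda \cap \Phi\Lambda) = m-1$. In both cases the dimension is odd.

For the second assertion, by semicontinuity it is enough to find one $\Lambda \in S$ for which the dimension is $1$. Pick $\Lambda_0 \in S$, and pick an $m$-dimensional totally singular $\Lambda_1$ with $\dim(\Lambda_0 \cap \Lambda_1) = 1$. By \eqref{e.parity} and the first assertion, $\Lambda_1$ and $\Phi\Lambda_0$ lie in the same family. So $\Lambda_1 = h\,\Phi\Lambda_0$ for some $h \in \SO(V)$. By Lang's theorem, $h = g^{-1}\Phi(g)$ for some $g \in \SO(V)$. Then $\Lambda = g\Lambda_0$ satisfies $\Phi\Lambda = g\Lambda_1$, so $\Lambda \cap \Phi\Lambda$ is a line.
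\end{proof}

Consider the $G$-stable closed subset
\[
X_0 = \{\, [x] \in \PP(V) \mid Q(x) = B(x, \Phi x) = 0 \,\}.
\]

\begin{lemma}\label{lem.X0}
We have $\dim X_0 = 2m-3$. If $\Lambda \subseteq V_E$ is totally singular and $0 \neq x \in \Lambda \cap \Phi\Lambda$, then $[x] \in X_0(E)$.
\end{lemma}

\begin{proof}
The quadric $Q = 0$ is irreducible of dimension $2m-2$, so we must check that $B(x,\Phi x)$ does not vanish identically on it. Choose two mutually orthogonal hyperbolic pairs $e_1, f_1$ and $e_2, f_2$ in $V_0$. For $s, t \in k$, the vector $x = e_1 + te_2 + sf_2 - stf_1$ satisfies
\[
Q(x) = 0, \qquad B(x,\Phi x) = -(s^q - s)(t^q - t).
\]
This proves the first assertion. For the second, both $x$ and $\Phi x$ lie in the totally singular subspace $\Phi\Lambda$.
\end{proof}

\begin{proposition}\label{prop.upper}
{\rm (a)} $G$ acts faithfully on $S$, and $\ed_k(S;G) \leq 2m-3$.

\smallskip
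{\rm (b)} If $p = 2$, then $\ed_k(G) \leq 2m-3$.
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{lem.odd} and~\ref{lem.X0}, the rule $\Lambda \mapsto \Lambda \cap \Phi\Lambda$ defines a $G$-equivariant rational map $S \dashrightarrow X_0$. By \eqref{e.faithful}, $G$ acts faithfully on the closure of its image.

(b) Here $G = \Omega^{\epsilon}_{2m}(q)$ acts linearly on $V$. Let $E$ be the perfect closure of $k(V)$. Then $E/E^G$ is a Galois extension of perfect fields with group $G$. Let $G$ act diagonally on $V_E = V \otimes_k E$. This action is semilinear and commutes with $\Phi$. By Galois descent, $V' = (V_E)^G$ is a non-degenerate quadratic space of dimension $2m$ over $E^G$.

Every quadratic form of dimension at least $3$ over a perfect field of characteristic $2$ is isotropic. Indeed, choose independent vectors $u$, $v$ with $B(u,v) = 0$. Then $Q(au+bv) = a^2Q(u) + b^2Q(v)$ is the square of a linear form in $a$ and $b$.

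Splitting off hyperbolic planes, we find a totally singular subspace of dimension $m-1$ in $V'$. Its span in $V_E$ is $G$-stable and lies in exactly one member $\Lambda$ of $S(E)$. Since $G$ preserves $S$, the subspace $\Lambda$ is $G$-stable. So is $\Lambda \cap \Phi\Lambda$, which is non-zero by Lemma~\ref{lem.odd}. By Galois descent again, it contains a non-zero $G$-fixed vector $x$, and $[x] \in X_0(E)$ by Lemma~\ref{lem.X0}.

For large $j$, the vector $\Phi^j x$ has coordinates in $k(V)$. It is still fixed by $G$ and still satisfies the equations of $X_0$. Hence it defines a $G$-equivariant rational map $V \dashrightarrow X_0$, and we conclude by \eqref{e.faithful}.
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.spinor}}\label{sect.deduction}

\begin{lemma}\label{lem.flag}
Let $G = \POm^{\epsilon}_{2m}(q)$, with $q$ sufficiently large. Suppose that $G$ embeds in an adjoint simple algebraic group $H$ over an algebraically closed field of characteristic $p$. Then every proper parabolic subgroup of $H$ has codimension at least $2m-2$.
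\end{lemma}

\begin{proof}
The least codimension $\delta$ of a proper parabolic subgroup is as follows.
\[
\begin{array}{c|cccccccc}
H & A_r & B_r,\, C_r\ (r \geq 2) & D_r\ (r \geq 4) & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
\delta & r & 2r-1 & 2r-2 & 5 & 15 & 16 & 27 & 57
\end{array}
\]
If $H$ is classical, its natural module gives an embedding of $G$ in $\PGL_n$ with $n \leq \delta + 2$. Since $2m \geq 8$, the least degree of a faithful projective representation of $G$ in characteristic $p$ is $2m$; see \cite[Proposition 5.4.13]{kl}. Thus $\delta \geq 2m-2$.

Now let $H$ be exceptional of rank $r$, so that $\delta \geq 2r$. Scaling $m-1$ mutually orthogonal hyperbolic pairs in $V_0$ by squares, we see that $G$ contains $A = (\ZZ/a\ZZ)^{m-1}$, where $a = (q-1)/\gcd(2,q-1)$. An abelian subgroup of $H$ of order prime to $p$ normalizes a maximal torus $T$; see \cite[II.5.16]{ss}. If $w$ is the order of the Weyl group, then the $w$-th powers of the elements of $A$ lie in $T$. Once $a > w$, these powers form a group of rank $m-1$. Therefore $r \geq m-1$, and again $\delta \geq 2m-2$.
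\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.spinor}]
The upper bounds are Proposition~\ref{prop.upper}. In either theorem, let $X$ be the target of a minimal compression. Then $X$ is incompressible, of dimension $d$ with $1 \leq d \leq 2m-3$. Take $q$ so large that Lemma~\ref{lem.flag} applies and $|G|$ exceeds $N(1), \dots, N(2m-3)$. If $X$ were separably uniruled, then Theorem~\ref{thm.flag} and Lemma~\ref{lem.flag} would give $d \geq 2m-2$, a contradiction.
\end{proof}

\section{Examples and remarks}\label{sect.examples}

\begin{example}\label{ex.quadric}
Let $p = 2$. A separable compression of dimension $2m-2$ does exist. Let $Y \subset \PP(V)$ be the quadric $Q = 0$. By the proof of Proposition~\ref{prop.upper}(b), the twist of $Y$ by the extension $k(V)/k(V)^G$ has a rational point, so it is a rational variety. In other words, $V \times Y$ is equivariantly birational to the linear representation $V \times \AA^{2m-2}$, where $G$ acts trivially on the second factor. The projection to $Y$ is separable.
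\end{example}

\begin{example}\label{ex.sign}
The choice of $\epsilon$ matters. Let $p = 2$ and give $V_0$ the opposite type, so that it is an orthogonal sum of $m$ anisotropic planes. Then $\Omega(V_0)$ contains the product $A$ of their rotation groups, each cyclic of order $q+1$. The fixed points of $A$ in $\PP(V)$ are the $2m$ singular lines of these planes. At each of them $B(x,\Phi x) \neq 0$, so $A$ has no fixed point on $X_0$. As $A$ fixes the origin of $V$, the going-down theorem of Koll\'ar and Szab\'o \cite[Proposition A.2]{ry} shows that there is no equivariant rational map $V \dashrightarrow X_0$.
\end{example}

\begin{example}\label{ex.small}
The hypothesis $m \geq 4$ also matters. For $m = 3$ and $p = 2$ we have $\Omega^+_6(q) \simeq \mathrm{SL}_4(q)$. Here $2m - 3 = 3$ is the dimension of the flag variety $\PP^3$, and Lemma~\ref{lem.flag} fails.
\end{example}

\begin{remark}
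In Theorem~\ref{thm.flag} neither hypothesis on the variety can be dropped. For separable uniruledness, this follows from Proposition~\ref{prop.upper} and Lemma~\ref{lem.flag}. For incompressibility, note that every finite group acts faithfully on some curve $C$, and hence on the ruled surface $C \times \PP^1$.
\end{remark}

\begin{remark}
We do not know the exact value of $\ed_k(G)$ in Theorem~\ref{thm.main}. For $q > 2$, the subgroup $(\FF_q^*)^{m-1}$ gives $\ed_k(G) \geq m-1$. Nor do we know whether the conclusion of Theorem~\ref{thm.main}(b) can hold for a non-trivial $p$-group, or for a non-trivial group of order prime to $p$. These are the cases relevant to Ledet's conjecture and to \cite[Remark 3.6]{brv}.
\end{remark}

\section{Proof of Theorem~\ref{thm.flag}}\label{sect.proof}

Let $X$ be a $G$-variety as in the theorem, and set $L = k(X)$. We start from a very positive linear system and add the canonical class repeatedly, until positivity is lost. At that moment, vanishing to high order at one general point will force vanishing on its whole $G$-orbit. This confines the orbit to a variety of dimension at most $d$ and of bounded complexity.

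\subsection*{Linear systems}
A \emph{prime divisor} of $L$ is a surjective valuation $v \colon L^* \to \ZZ$, trivial on $k$, whose residue field has transcendence degree $d-1$. Its ring $\cO_v$ is the local ring of a codimension one point on a smooth model of $L$. By a \emph{divisor} we mean any $\ZZ$-valued function $D$ on the set of prime divisors, and we put
\[
H^0(D) = \{\, f \in L \mid v(f) + D(v) \geq 0 \text{ for all } v \,\}.
\]

Fix a non-zero $G$-invariant form $\omega \in \Omega^d_{L/k}$, obtained by pulling back from $L^G$. Let $K(v)$ be the order of $\omega$ at $v$. Fix also a finite-dimensional $G$-stable subspace $W_0 \subset L$ which contains $1$ and generates $L$ as a field. Set
\[
\tau = 2d+6, \qquad A(v) = -\tau \min_{f \in W_0} v(f), \qquad D_j = A + jK \quad (j \geq 0).
\]
The spaces $H^0(nD_j)$ are $G$-stable. They are finite-dimensional, as one sees by imposing only the conditions at the prime divisors of one normal projective model.

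Suppose $u_0, \dots, u_d \in H^0(D)$, and the ratios $f_i = u_i/u_0$ form a separating transcendence basis of $L$. Then
\begin{equation}\label{e.jacobian}
0 \neq J(u_0,\dots,u_d) := u_0^{d+1}\,\frac{df_1 \wedge \dots \wedge df_d}{\omega} \ \in\ H^0\bigl(K + (d+1)D\bigr).
\end{equation}
Indeed, $J\omega = \sum_i (-1)^i u_i\, du_0 \wedge \dots \wedge \widehat{du_i} \wedge \dots \wedge du_d$ is regular at $v$ whenever all the $u_i$ are. Moreover, multiplying all the $u_i$ by $h \in L^*$ multiplies $J$ by $h^{d+1}$.

\begin{lemma}\label{lem.vanishing}
If $j$ is sufficiently large, then $H^0(nD_j) = 0$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Choose a finite separable extension $L \subseteq F(t)$. The valuation at a closed point $P$ of $\PP^1_F$ restricts on $L$ to $e_P v_P$, where $v_P$ is a prime divisor and $e_P \geq 1$. The sum $a = \sum_P e_P A(v_P) \deg P$ is finite.

Let $0 \neq f \in H^0(nD_j)$. By separability, $f\omega^{\otimes nj}$ pulls back to a non-zero rational section of $(\Omega^d_{\PP^1_F/k})^{\otimes nj} \simeq \cO(-2nj)$. Regular forms pull back to regular forms, so this section has order at least $-n e_P A(v_P)$ at $P$. Taking degrees gives $2j \leq a$.
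\end{proof}

Let $\kappa$ be an algebraically closed field of infinite transcendence degree over $k$, and let $\cX = \spec(L \otimes_k \kappa)$. This is a regular Noetherian scheme, obtained from $X_\kappa$ by localization. Its $\kappa$-points, which are the $k$-embeddings $L \to \kappa$, will be called \emph{general points}. The group $G$ acts freely on them, and $\aut(\kappa/k)$ acts transitively. The local ring $(\cO_x, \frm_x)$ at a general point $x$ is the local ring of a smooth closed point on $Y_\kappa$, for every model $Y$ of $L$. Non-zero elements of $L$ are units in $\cO_x$. We write $\ord_x$ for the $\frm_x$-adic order.

Let $D$ be one of the $D_j$. Write $R_n = H^0(nD)$ and $R_{n,\kappa} = R_n \otimes_k \kappa$. For a general point $x$ and an integer $t \geq 1$, let $Z_t(x) \subseteq \cX$ be the common zero locus of all functions $s$ such that
\begin{equation}\label{e.Z}
s \in R_{n,\kappa} \quad\text{and}\quad \ord_x s \geq tn \qquad \text{for some } n \geq 1.
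\end{equation}
These closed sets contain $x$ and increase with $t$. Their formation is compatible with the actions of $G$ and of $\aut(\kappa/k)$. We call $D$ \emph{large} if $x$ is an isolated point of $Z_\tau(x)$. This condition does not depend on $x$.

The divisor $D_0 = A$ is large. Indeed, $W_0 \otimes \kappa$ contains a regular system of parameters at $x$, and the $\tau$-th powers of these parameters lie in $H^0(A) \otimes \kappa$.

\subsection*{Adjunction}
The proof of the next lemma follows the method of \cite{ms}.

\begin{lemma}\label{lem.adjoint}
Suppose that $D$ is large and $H^0(D) \neq 0$. Then for any two distinct general points $x$ and $y$, the map
\[
H^0(K+D) \otimes \kappa \longrightarrow \cO_x/\frm_x^2 \times \cO_y/\frm_y^2
\]
is surjective.
\end{lemma}

\begin{proof}
Finitely many functions as in \eqref{e.Z} have $x$ as an isolated common zero. Taking powers, we may assume that they lie in a single $R_{n,\kappa}$. Call them $s_1, \dots, s_r$. The rational map defined by $R_n$ has $x$ as an isolated point of its fiber, so it is generically finite.

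We may assume that this map is birational. Indeed, any $f \in L$ satisfies an equation $a_b f^b + \dots + a_0 = 0$, with $a_b \neq 0$ and all $a_i$ in some $R_{ln}$. For each $v$ this equation gives $v(a_b f) \geq \min_i v(a_i)$. So $a_b f \in R_{ln}$, and $f$ is a ratio of two elements of $R_{ln}$. Apply this to a finite set of generators of $L$, and replace $n$ by a suitable multiple and the $s_i$ by their powers.

Let $Y$ be the projective model of $L$ defined by $R_n$, and let $M$ be its hyperplane class. If $C \subseteq Y_\kappa$ is an integral curve through $x$, then some $s_i$ does not vanish on $C$. Hence
\[
M \cdot C \geq \tau n \operatorname{mult}_x C .
\]
The same holds at $y$, which is conjugate to $x$. Let $\mu$ be the blow-up of $Y_\kappa$ at the smooth points $x$ and $y$, with exceptional divisor $E = E_x + E_y$. Then $\mu^*M - \tau nE_x$ and $\mu^*M - \tau nE_y$ are nef, and so is their average $\mu^*M - (d+3)nE$. Since $\mu^*M - \eta E$ is ample for small $\eta > 0$, the class $\mu^*M - (d+2)nE$ is ample. For large $l$, the space $H^0(Y, lM)$ is spanned by products of $l$ elements of $R_n$. Serre vanishing now shows that
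\begin{equation}\label{e.jets}
R_{ln,\kappa} \longrightarrow \cO_x/\frm_x^{(d+2)ln} \times \cO_y/\frm_y^{(d+2)ln}
\end{equation}
is surjective for all large $l$.

By \eqref{e.jacobian} there is a non-zero $J \in H^0(K + (d+1)nD)$. Choose also a non-zero $u \in R_1$. For large $e$, write $p^e = (d+1)n + ln + i$ with $0 \leq i < n$. Then $J u^i R_{ln} \subseteq H^0(K + p^eD)$ and $(d+2)ln \geq (d+1)p^e$. As $Ju^i$ is a unit at $x$ and at $y$, \eqref{e.jets} shows that
\begin{equation}\label{e.jets2}
H^0(K + p^eD) \otimes \kappa \longrightarrow \cO_x/\frm_x^{(d+1)p^e} \times \cO_y/\frm_y^{(d+1)p^e}
\end{equation}
is surjective.

Let $\mathcal{C}$ be the Cartier operator on $d$-forms, and define $\Tr \colon L \to L$ by $\Tr(f)\,\omega = \mathcal{C}^e(f\omega)$. This map is additive and satisfies $\Tr(h^{p^e}f) = h \Tr(f)$. Since $\mathcal{C}$ preserves regularity at every prime divisor,
\[
\Tr\bigl(H^0(K + p^eD)\bigr) \subseteq H^0(K+D).
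\]
The corresponding operator over $\kappa$ sends $f \otimes \lambda$ to $\Tr(f) \otimes \lambda^{1/p^e}$. It maps $\cO_x$ onto $\cO_x$, because the Cartier operator is surjective on top forms of a smooth variety. The ideal $\frm_x^{(d+1)p^e}$ lies in the ideal generated by $p^e$-th powers of elements of $\frm_x^2$, so it is mapped into $\frm_x^2$. The same holds at $y$. Applying $\Tr$ to \eqref{e.jets2} proves the lemma.
\end{proof}

By Lemma~\ref{lem.vanishing}, some $D_j$ is not large. Let $j \geq 1$ be the first such index. \emph{From now on $D = D_j$, and $R_n$ and $Z_t(x)$ refer to this divisor.} Starting from $1 \in H^0(D_0)$ and applying Lemma~\ref{lem.adjoint} to $D_0, \dots, D_{j-1}$ in turn, we obtain the following three properties.

\smallskip
(i) $R_{1,\kappa}$ separates $1$-jets at any two distinct general points.

\smallskip
(ii) $H^0(D-K) \neq 0$.

\smallskip
(iii) $\dim_x Z_\tau(x) \geq 1$ for every general point $x$.

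\subsection*{Differentiation}
Property (ii) allows us to differentiate elements of $R_n$ while raising $n$ by a bounded amount for each derivative.

By (i), we can choose $u_0, \dots, u_d \in R_1$ such that the $f_i = u_i/u_0$ form a separating transcendence basis. For $\alpha \in \ZZ_{\geq 0}^d$, let $\partial^{(\alpha)}$ be the Hasse derivative on $L$ with respect to $f_1, \dots, f_d$. Let $J = J(u_0, \dots, u_d)$, choose $0 \neq h \in H^0(D-K)$, and put $\Delta = hJ \in R_{d+2}$. For $s \in R_n$ define
\[
\delta_\alpha s = \Delta^{2|\alpha|}\, u_0^{\,n-|\alpha|}\, \partial^{(\alpha)}(s/u_0^n).
\]

\begin{lemma}\label{lem.derivative}
Let $c = 2d+3$. If $s \in R_n$, then $\delta_\alpha s \in R_{n + c|\alpha|}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a variable. The elements $z_i = u_i\theta$, for $0 \leq i \leq d$, form a separating transcendence basis of $L(\theta)$. Write $\partial_z^{(\alpha)}$ for the Hasse derivative of order $\alpha$ in $z_1, \dots, z_d$ and order $0$ in $z_0$. Since $s\theta^n = z_0^n \cdot (s/u_0^n)$ and $f_i = z_i/z_0$, we have
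\begin{equation}\label{e.cone}
(\delta_\alpha s)\,\theta^{n + c|\alpha|} = (\Delta\theta^{d+2})^{2|\alpha|}\, \partial_z^{(\alpha)}(s\theta^n).
\end{equation}

Fix a prime divisor $v$ with uniformizer $\pi$. Set $w_0 = \pi^{-D(v)}\theta$ and $\mathcal{B} = \cO_v[w_0]$. For $f \in L$ and $N \geq 0$, we have $f\theta^N \in \mathcal{B}$ if and only if $v(f) + ND(v) \geq 0$. So $z_i \in \mathcal{B}$ and $s\theta^n \in \mathcal{B}$, and we must show that \eqref{e.cone} lies in $\mathcal{B}$.

Choose \'etale coordinates $w_1, \dots, w_d$ for $\cO_v$. The Hasse derivatives with respect to $w_0, \dots, w_d$ preserve $\mathcal{B}$. Let $T = (\partial z_i/\partial w_l)$ and $\gamma = \det T$. From $dz_0 \wedge \dots \wedge dz_d = J\theta^d\, d\theta \wedge \omega$ we see that $\gamma$ is a unit times $J\pi^{K(v) + (d+1)D(v)}w_0^d$. Since $h\pi^{D(v) - K(v)} \in \cO_v$, it follows that $\gamma$ divides $\Delta\theta^{d+2}$ in $\mathcal{B}$. It therefore suffices to prove that
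\begin{equation}\label{e.denominator}
\gamma^{2|\alpha|}\,\partial_z^{(\alpha)} b \in \mathcal{B} \qquad \text{for all } b \in \mathcal{B}.
\end{equation}

Give $w = (w_0, \dots, w_d)$ the formal increment $\gamma\xi$, where $\xi = (\xi_0, \dots, \xi_d)$ are variables. By Taylor's formula, the increment of $z$ is $\gamma T\xi + \gamma^2\rho(\xi)$, where the entries of $\rho$ lie in $\mathcal{B}[[\xi]]$ and have order at least $2$. Write this increment as $\gamma^2\zeta$. Multiplying by the adjugate matrix $T^{\#}$ and dividing by $\gamma^2$ gives
\[
T^{\#}\zeta = \xi + T^{\#}\rho(\xi).
\]
By the formal inverse function theorem, the $\xi_i$ lie in $\mathcal{B}[[\zeta]]$. The Taylor series of $b$ lies in $\mathcal{B}[[\xi]]$, hence in $\mathcal{B}[[\zeta]]$. Its coefficient of $\zeta_1^{\alpha_1} \cdots \zeta_d^{\alpha_d}$ is $\gamma^{2|\alpha|}\partial_z^{(\alpha)}b$. This proves \eqref{e.denominator}.
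\end{proof}

\begin{lemma}\label{lem.chain}
Let $x$ and $y$ be general points with $y \in Z_t(x)$. Then $Z_t(y) \subseteq Z_{t'}(x)$, where $t' = 2t + ct^2$.
\end{lemma}

\begin{proof}
Extend $\delta_\alpha$ linearly over $\kappa$. At every general point, $f_1, \dots, f_d$ are \'etale coordinates, and $\Delta$ and $u_0$ are units.

Let $s \in R_{n,\kappa}$ satisfy $\ord_x s \geq t'n$, and let $|\alpha| < tn$. Then
\[
\ord_x \delta_\alpha s \geq (t' - t)n = t(1+ct)n \geq t(n + c|\alpha|).
\]
By Lemma~\ref{lem.derivative}, $\delta_\alpha s$ is one of the equations of $Z_t(x)$, so it vanishes at $y$. This holds for all $|\alpha| < tn$, so $\ord_y s \geq tn$. Thus every equation of $Z_{t'}(x)$ is an equation of $Z_t(y)$.
\end{proof}

\subsection*{The orbit of a general point}
Define $t_0 = \tau$ and $t_{i+1} = 2t_i + ct_i^2$. These integers depend only on $d$. Incompressibility is used in the next step.

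\begin{proposition}\label{prop.orbit}
For every general point $x$, the orbit $Gx$ is contained in $Z_{t_d}(x)$.
\end{proposition}

\begin{proof}
The integers $e_i = \dim_x Z_{t_i}(x)$ do not depend on $x$. By (iii), $1 \leq e_0 \leq \dots \leq e_d \leq d$. So $e_i = e_{i+1}$ for some $i < d$. Call this common value $e$.

Let $P$ be an $e$-dimensional irreducible component of $Z_{t_i}(x)$ through $x$. It is also a component of $Z_{t_{i+1}}(x)$. General points are dense in $P$, because $\kappa$ has infinite transcendence degree. Let $y \in P$ be a general point lying on no other component of $Z_{t_{i+1}}(x)$. By Lemma~\ref{lem.chain}, every component of $Z_{t_i}(y)$ through $y$ is contained in $P$. Since $\dim_y Z_{t_i}(y) = e$, there is exactly one such component, namely $P$.

All general points are conjugate. Hence for every general point $z$, the set $Z_{t_i}(z)$ has a unique component $P(z)$ through $z$. We have just seen that
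\begin{equation}\label{e.leaf}
P(y) = P(x) \quad \text{for infinitely many general points } y .
\end{equation}
By uniqueness, $P(gz) = gP(z)$ for $g \in G$, and $P(\sigma z) = \sigma P(z)$ for $\sigma \in \aut(\kappa/k)$. Therefore the subfield
\[
L_0 = \{\, f \in L \mid f(y) = f(z) \text{ whenever } P(y) = P(z) \,\}
\]
is $G$-stable. By \eqref{e.leaf}, the embedding $x|_{L_0}$ has infinitely many extensions to $L$, so $\trdeg_k L_0 < d$. Since $X$ is incompressible, $G$ does not act faithfully on $L_0$. Since $G$ is simple, it acts trivially on $L_0$.

Let $\kappa_0 \subseteq \kappa$ be the smallest field of definition over $k$ of the ideal of $P(x)$ in $L \otimes_k \kappa$. An element of $\aut(\kappa/k)$ preserves $P(x)$ if and only if it fixes $\kappa_0$ pointwise. In particular, every automorphism fixing $x$ fixes $\kappa_0$. So for each $\lambda \in \kappa_0$ there are $r \geq 0$ and $f \in L$ with $\lambda^{p^r} = f(x)$. This $f$ lies in $L_0$. Indeed, if $P(\sigma x) = P(\sigma' x)$, then $\sigma$ and $\sigma'$ agree on $\kappa_0$, and so $f(\sigma x) = f(\sigma' x)$.

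Now let $g \in G$, and write $gx = \sigma x$ with $\sigma \in \aut(\kappa/k)$. The points $gx$ and $x$ agree on $L_0$, so $\sigma$ fixes $\kappa_0$ by the previous paragraph. Hence $gx \in P(gx) = \sigma P(x) = P(x) \subseteq Z_{t_d}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flag}]
Put $t = t_d$ and fix a general point $x$. The linear system $R_1$ defines a $G$-equivariant map from the set of general points to the projective space of lines in $R_{1,\kappa}^*$. This map is injective by (i). Let $\Sigma$ be the image of $Gx$, and let $\PP(W)$ be its linear span. Then $G$ acts linearly on $W$ and freely on $\Sigma$.

By Proposition~\ref{prop.orbit}, an element of $R_{n,\kappa}$ vanishes on $Gx$ as soon as it vanishes in $\cO_x/\frm_x^{tn}$. So the Hilbert function of $\Sigma$ satisfies
\[
h_\Sigma(n) \leq \dim_\kappa \cO_x/\frm_x^{tn} \leq (tn)^d \qquad \text{for all } n \geq 1 .
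\]
In particular $\dim W \leq t^d$. Choose $n$, depending only on $d$, such that
\[
\binom{n+d+1}{d+1} > (tn)^d .
\]
Let $I$ be the space of forms of degree $n$ on $W$ vanishing on $\Sigma$, and let $Y \subseteq \PP(W)$ be the zero set of $I$. Then $h_Y(n) \leq h_\Sigma(n)$. A projective variety of dimension greater than $d$ has at least $d+2$ algebraically independent linear forms in its homogeneous coordinate ring, so its Hilbert function at $n$ is at least $\binom{n+d+1}{d+1}$. It follows that $\dim Y \leq d$.

The stabilizer of $I$ in $\GL(W)$ contains $G$. It is cut out by equations of degree at most $n$ in the matrix entries, so by B\'ezout's theorem it has at most $n^{t^{2d}}$ components. Set $N(d) = n^{t^{2d}}$, and let $\Gamma$ be the reduced identity component of this stabilizer. Since $|G| > N(d)$, the normal subgroup $G \cap \Gamma$ of $G$ is non-trivial, and thus $G \subseteq \Gamma$. The connected group $\Gamma$ preserves each component of $Y$. Taking a component that meets $\Sigma$, we obtain a projective $\Gamma$-variety of dimension at most $d$ on which $G$ acts faithfully.

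Among all projective $\Gamma$-varieties on which $G$ acts faithfully, choose one, $Y'$, of least dimension. We claim that $\Gamma$ acts transitively on $Y'$. Otherwise, blow up a closed orbit and normalize. The resulting variety contains a $\Gamma$-stable prime divisor, on which $G$ acts trivially by minimality. So $G$ acts faithfully on a discrete valuation ring and trivially on its residue field. By \cite[Lemma 2.2]{brv}, the kernel of the character by which $G$ acts on $\frm/\frm^2$ is a $p$-group. Thus $G$ is solvable, a contradiction.

Hence $Y'$ is homogeneous, and the reduced stabilizer of a point is a parabolic subgroup $\Pi \subset \Gamma$. The variety $\Gamma/\Pi$ has dimension at most $d$, and is a product of flag varieties of the adjoint simple quotients of $\Gamma$. The group $G$ acts non-trivially on one of these factors, so it embeds in the corresponding quotient $H$.
\end{proof}

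\begin{remark}\label{rem.psef}
Separable uniruledness was used only to find an index $j$ for which $D_j$ is not large. So if $X$ is the target of a minimal compression in Theorem~\ref{thm.main} or~\ref{thm.spinor} and $q$ is large, then every $D_j$ is large. By Lemma~\ref{lem.adjoint}, $H^0(A + jK) \neq 0$ for all $j \geq 0$. Letting $j \to \infty$, we see that the canonical class of every normal projective model of $X$ is pseudo-effective.
\end{remark}

\end{document}
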